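\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{Effect of Phase Shifts on the Number of Humps of $N$-Soliton
Solutions of Coupled Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Collisions in the integrable coupled nonlinear Schr\"odinger (CNLS)
equations shift the relative separation distances inside a partially
coherent soliton (PCS) and so alter its profile. We determine, for every
number $N\ge3$ of modes, when these shifts can alter the number of humps
of the total intensity. Only the ratio $r$ of the largest to the smallest
wave number matters. There are $N$ humps for all separations if and only if
$r\le(1+\sqrt5)/2$, and $2N$ inflection points for all separations if and
only if $r\le\sqrt3$. This extends Lax's classification of two
Korteweg--de Vries solitons to any number of solitons. For moving solitons
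with nonorthogonal polarizations we give a condition, with a constant
independent of $N$, under which $N$ humps persist throughout the collision.
\end{abstract}
\maketitle

\section{Introduction}
Multihump optical solitons are of interest as self-induced multimode
waveguides and as carriers of information. In a Kerr-like medium the
envelopes of $N$ mutually incoherent modes obey the $N$-CNLS equations of
Manakov type [1],
\begin{equation}
iq_{jz}+q_{jtt}+2Iq_j=0,\qquad I=\sum_{l=1}^N|q_l|^2,\qquad j=1,\dots,N.
\label{cnls}
\end{equation}
Here $z$ is the distance of propagation, $t$ is the retarded time or the
transverse coordinate, and the strength of the nonlinearity has been scaled
to one. The total intensity $I$ is the waveguide seen by every mode.
Radhakrishnan, Lakshmanan and Hietarinta [2] showed that the solitons of
this system exchange intensity between the modes when they collide. Kanna
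and Lakshmanan [3] analysed the accompanying amplitude dependent phase shift
for two solitons. They also identified the two-mode PCS [4] with a stationary
two-soliton solution, and illustrated how its shape varies with the relative
separation distance. Their analysis was later carried to more solitons and
modes [5]. The asymptotic states of an $N$-soliton collision are now known in
general [6,7], as are the shifts in collisions of multisoliton complexes [8].
Single-hump, flat-top and multihump profiles have been displayed for
particular parameters in work on nondegenerate solitons [9,10].

These studies give the phase shifts, but they do not say which profiles the
shifts can produce. The closest result on that question concerns the
Korteweg--de Vries (KdV) equation, whose $N$-soliton profiles are the
functions $2I$ of the $N$-mode PCS. By examining the points where the first
two derivatives vanish together, Lax [11] proved that two solitons keep two
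maxima at all times if their amplitude ratio is below $(3+\sqrt5)/2$. He
found a second change of behaviour at the ratio $3$. For many solitons,
special synchronous collisions have been studied [12], but we know of no
criterion covering arbitrary separations.

In this paper we obtain such a criterion for every $N$. We first derive an
inequality for the critical points of $I$ in which $N$ does not appear
(sec.~II). We then classify the stationary solitons, and find exactly when
phase shifts can change their number of humps (sec.~III). Finally we treat
shape changing collisions of moving solitons (sec.~IV). Throughout, $N\ge2$,
a hump is a local maximum of $I$ in $t$, and a prime denotes $\partial/\partial t$.

\section{Multisoliton Profiles in the $N$-CNLS System}
\subsection{$N$-soliton solution}
Take distinct wave numbers $k_j=k_{jR}+ik_{jI}$ with $k_{jR}>0$, and linearly
independent complex vectors $\alpha_1,\dots,\alpha_N$, which form the columns
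of a matrix $\alpha$. Let $\eta_j=k_j(t+ik_jz)$,
$\chi=(e^{\eta_1},\dots,e^{\eta_N})^T$ and $\Lambda=\mathrm{diag}(k_j)$.
The known Gram determinant solution of eq.~(\ref{cnls}) [13] can be written as
\begin{equation}
q=\alpha(1+CB)^{-1}\chi,\qquad
C_{ij}=\frac{e^{\eta_i+\eta_j^*}}{k_i+k_j^*},\qquad
B_{ij}=\frac{\alpha_i^\dagger\alpha_j}{k_i^*+k_j}.
\label{sol}
\end{equation}
For $N=2$ it is the solution of refs.~[2,3]. The matrices $B$ and $C$ are
positive definite, and
\[
C'=\chi\chi^\dagger=\Lambda C+C\Lambda^\dagger,\qquad
B\Lambda+\Lambda^\dagger B=\alpha^\dagger\alpha .
\]
Put $\Gamma=(C^{-1}+B)^{-1}$, $\psi=(1+CB)^{-1}\chi=\Gamma C^{-1}\chi$ and
$D=\det(1+CB)$. The above relations give
\[
\Gamma'=\psi\psi^\dagger,\qquad
\psi'=(1+CB)^{-1}(\Lambda-C\Lambda^\dagger B)\psi
=(\Lambda-\Gamma\alpha^\dagger\alpha)\psi,\qquad
(\log D)'=\tr(\alpha\Gamma\alpha^\dagger).
\]
Thus $I=(\log D)''>0$. Since $0<\Gamma<B^{-1}$ and $C^{-1}\chi\to0$ as
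$t\to+\infty$, the field decays at both ends, locally uniformly in the
parameters.

Now introduce
\begin{equation}
M=\alpha\Lambda\alpha^{-1},\qquad Z=M-\alpha\Gamma\alpha^\dagger=H+iS,
\end{equation}
with $H$ and $S$ Hermitian. The matrix $M$ has eigenvalues $k_j$ and
eigenvectors $\alpha_j$, and $S=(M-M^\dagger)/2i$ is constant. We have
\begin{equation}
q'=Zq,\qquad H'=-qq^\dagger,\qquad ZZ^\dagger+qq^\dagger=MM^\dagger .
\label{ode}
\end{equation}
The last relation holds because its left side has zero derivative and tends
to $MM^\dagger$ as $t\to-\infty$. For Hermitian $M$, eq.~(\ref{ode}) is a
matrix form of Marchenko's description of reflectionless potentials [14].
Writing $\ell=|Hq|^2/I$, we obtain
\begin{equation}
I'=2q^\dagger Hq,\qquad
I''=4|Hq|^2+4\,\mathrm{Re}\,[(Hq)^\dagger iSq]-2I^2
=2I\big(2\ell+2\vartheta\sqrt\ell-I\big),
\label{der}
\end{equation}
where $|\vartheta|\le\|S\|$ and $\|\cdot\|$ is the operator norm.

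\subsection{Inequality at a critical point}
Suppose that the eigenvalues of $H^2+qq^\dagger$ lie in $[a,b]$, with $a>0$.
Its mean value in the unit vector $e=q/|q|$ gives
\begin{equation}
a\le \ell+I\le b .
\label{mean}
\end{equation}
We show that {\it if $q^\dagger Hq=0$ and $\ell\le I$, then}
\begin{equation}
a\le I\le b,\qquad \ell(I-\ell)\le(I-a)(b-I).
\label{key}
\end{equation}
For $\ell=0$ this is eq.~(\ref{mean}), so let $\ell>0$. Choose $f=H^{-1}e$ if
$H$ is invertible, and a nonzero null vector $f$ of $H$ otherwise. In either
case $e$ and $f$ span a plane. In an orthonormal basis of this plane the
quadratic form of $H^2$ has determinant $\delta=G(He,Hf)/G(e,f)$, where $G$
denotes the Gram determinant.

If $H$ is singular then $\delta=0$. If it is invertible, then $He$ is
orthogonal to $e$, has length $\sqrt\ell$, and satisfies $(He)^\dagger f=1$.
Hence $G(He,Hf)=\ell$ and $G(e,f)\ge1/\ell$. In both cases $\delta\le\ell^2$.

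Let $\lambda_-\le\lambda_+$ be the eigenvalues of the form of
$H^2+qq^\dagger$ on the plane. They lie in $[a,b]$. With $e$ as first basis
vector, the matrix of $H^2+qq^\dagger-I$ differs from that of $H^2$ only by
$-I$ in the second diagonal entry. Taking its determinant gives
\[
(I-\lambda_-)(\lambda_+-I)=\ell I-\delta\ge\ell(I-\ell)\ge0 .
\]
So $\lambda_-\le I\le\lambda_+$, and eq.~(\ref{key}) follows. For $\ell>0$,
equality requires $H^{-1}e$ to lie in the span of $e$ and $He$, and that span
is then invariant under $H$.

The maximum over $I$ of $4(I-a)(b-I)/I^2$ is $(b-a)^2/ab$. Therefore
eq.~(\ref{key}) implies
\begin{equation}
1-\Big(1-\frac{2\ell}{I}\Big)^2\le\frac{(b-a)^2}{ab}.
\label{key2}
\end{equation}

\section{Stationary Solitons and the Number of Humps}
When each soliton occupies its own mode, $\alpha$ is diagonal. Cauchy's
determinant formula then gives
\begin{equation}
D=\sum_{J\subset\{1,\dots,N\}}\ \prod_{j\in J}E_j
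\prod_{\substack{i<j\\ i,j\in J}}\rho_{ij}^2,\qquad
E_j=\frac{|\alpha_j|^2e^{2\eta_{jR}}}{4k_{jR}^2},\qquad
\rho_{ij}=\left|\frac{k_i-k_j}{k_i+k_j^*}\right| .
\label{tau}
\end{equation}
For real wave numbers $k_1>\dots>k_N>0$ this is the $N$-PCS. Its intensity
does not depend on $z$, and $E_j=e^{2k_j(t-t_j)}$ with arbitrary real $t_j$.
The differences $t_i-t_j$ are the relative separation distances, up to
additive constants. Put
\[
a=k_N^2,\qquad b=k_1^2,\qquad r=k_1/k_N,\qquad \varphi=(1+\sqrt5)/2 .
\]
Our main result is the following classification, valid for every $N\ge3$.

\noindent Case (a): \underline{$r\le\varphi$}. {\it For all separations $I'$
has exactly $2N-1$ zeros and $I''$ has exactly $2N$ zeros, all simple. There
are always exactly $N$ humps.}

\noindent Case (b): \underline{$\varphi<r\le\sqrt3$}. {\it For all separations
$I''$ has exactly $2N$ zeros, all simple. There are never more than $N$ humps,
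and for some separations there are fewer.}

\noindent Case (c): \underline{$r>\sqrt3$}. {\it Both the number of humps and
the number of inflection points vary with the separations.}

\noindent The intermediate wave numbers play no part. The proof also covers
$N=2$, except at the two thresholds themselves, which are Lax's amplitude
ratios $r^2=(3+\sqrt5)/2$ and $r^2=3$.

For the proof we may take $z=0$ and $\alpha$ real. Then $M=\Lambda$, $S=0$, and
eqs.~(\ref{ode}) and (\ref{der}) give
\begin{equation}
H^2+qq^T=\Lambda^2,\qquad I''=2I(2\ell-I),\qquad
I'''=8q^TH^3q-16I\,q^THq .
\label{stat}
\end{equation}
No eigenvector of $H$ is orthogonal to $q$. Such a vector would be an
eigenvector of $\Lambda^2$, hence a coordinate vector, so that $q_j=q_j'=0$ at
that point for some $j$. Since $q_j''=(k_j^2-2I)q_j$, the mode would vanish
identically, whereas
$\int_{-\infty}^tq_j^2\,dt=(\alpha\Gamma\alpha^T)_{jj}>0$. It follows that $H$
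has simple eigenvalues, and that no proper invariant subspace of $H$
contains $q$.

\subsection{Critical points}
At a hump $\ell\le I/2$, so eq.~(\ref{key}) shows that {\it every hump of every
PCS has a height between $k_N^2$ and $k_1^2$}. Next let $r\le\varphi$, which is
the same as $r-1/r\le1$. At every critical point
\begin{equation}
|I''|\ge2I^2\sqrt{1-(r-1/r)^2}.
\label{curv}
\end{equation}
For $\ell\le I$ this is eq.~(\ref{key2}), and for $\ell>I$ we have $I''>2I^2$.
Hence the zeros of $I'$ are simple when $r<\varphi$. If $N\ge3$ they are also
simple at $r=\varphi$. Indeed a multiple zero has $\ell=I/2>0$, and the span of
$q$ and $Hq$ is not invariant, so that eq.~(\ref{key2}) is strict.

\subsection{Inflection points}
Assume that $b\le3a$ and that $I''=I'''=0$ at some point. We show that this
forces $N=2$ and $b=3a$. Multiplying $H$, $q$ and $\Lambda$ by a common factor,
we may take $I=2$ at that point. Let $\xi_j$ be the eigenvalues of $H$, and let
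$\sigma_j>0$ be the squared components of $q$ along its unit eigenvectors.
By eq.~(\ref{stat}), $\xi_j^2\le b$ and
\begin{equation}
\sum_j\sigma_j=2,\qquad\sum_j\sigma_j\xi_j^2=2,\qquad
\sum_j\sigma_j\xi_j(4-\xi_j^2)=0 .
\label{mom}
\end{equation}
Let $\xi_1$ have the least modulus, and define
\[
w=\sigma_1,\qquad m=2-w,\qquad x=\xi_1^2=1-X,\qquad
y=\frac1m\sum_{j>1}\sigma_j\xi_j^2=1+Y .
\]
Then $X,Y\ge0$ and $wX=mY$. If $X=0$, all the $\xi_j^2$ equal $1$. Then $N=2$
and $\Lambda^2$ has eigenvalues $1$ and $3$, as claimed. We now exclude $X>0$.

With $g(\lambda)=\sqrt\lambda\,|4-\lambda|$, the last relation in
eq.~(\ref{mom}) gives
\begin{equation}
\frac YX\,g(x)\le\frac1m\sum_{j>1}\sigma_j\,g(\xi_j^2).
\label{g}
\end{equation}
On the plane spanned by $q$ and the first eigenvector of $H$, the form of
$H^2+qq^T$ has the matrix
\[
\begin{pmatrix}x+w&\sqrt{wm}\\ \sqrt{wm}&y+m\end{pmatrix}.
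\]
Its trace is $T=4+d$ and its determinant is $\Delta=3+3d-XY$, where $d=Y-X$.
Its eigenvalues lie in $[a,3a]$, so $3T^2\le16\Delta$, that is,
\begin{equation}
3d^2+16XY\le24d .
\label{d}
\end{equation}

\noindent 1) \underline{$b\le4$}. The function $g$ is concave on $[0,4]$, so
eq.~(\ref{g}) gives $Yg(x)\le Xg(y)$. With $p=\sqrt{xy}$ one has
\[
Yg(x)-Xg(y)=(\sqrt x+\sqrt y)\,[\,d-(1-p)(2-p)\,],
\]
and hence $d\le(1-p)(2-p)$. It follows that $0<XY=1+d-p^2\le3(1-p)$, so $p<1$.
But inserting $XY=1+d-p^2$ in eq.~(\ref{d}) gives $8d\ge3d^2+16(1-p^2)$. Thus
$d>2(1-p^2)\ge(1-p)(2-p)$, which is a contradiction.

\noindent 2) \underline{$b>4$}. Now $a>4/3$, and $a\le3$ by eq.~(\ref{mean}).
Put $A=3-a$, $c=a-1$ and $\omega=Y/X$. The inequality $\Delta-aT+a^2\ge0$ reads
$A(d-c)\ge XY$. So $A>0$, and
\[
AX(\omega-1)\ge Ac+\omega X^2\ge2X\sqrt{Ac\,\omega}.
\]
Therefore $\omega>1$ and $\omega+1/\omega\ge2+4c/A$. As $A+c=2$ and $c>1/3$,
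this means
\[
\omega\ge(\sqrt2+\sqrt c)^2/A>3.9/A .
\]
Regarded as a quadratic inequality in $Y$, eq.~(\ref{d}) has discriminant
$64(X^2-12X+9)$, which must be nonnegative. This gives $x\ge3\sqrt3-5>0.196$.
Since $g$ increases on $[0,1]$, we get $g(x)>5/3$. The left side of
eq.~(\ref{g}) thus exceeds $6.5/A$.

The right side is at most the maximum of $g$ on $[0,b]$. This is the larger of
$16/(3\sqrt3)$ and $\sqrt b\,(b-4)$, and the latter is at most $3(3a-4)$ because
$b\le3a<9$. However,
\[
\frac{16A}{3\sqrt3}<5.2,\qquad 3(3a-4)A\le6.25 ,
\]
so eq.~(\ref{g}) fails. This proves that the zeros of $I''$ are simple in
cases (a) and (b).

\subsection{Counting the zeros}
Let $F$ stand for $I'$ or $I''$. Equations (\ref{mean}) and (\ref{stat}) give
\begin{equation}
I''\ge2I(2a-3I),
\label{convex}
\end{equation}
so $I$ is strictly convex wherever $I<2a/3$. In particular the decaying tails
contain no zeros of $F$. The number of zeros is therefore constant on any
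connected set of parameters on which all zeros are simple.

To find this number, let one $t_j\to+\infty$ while the others stay bounded.
Write $D=D_0+E_jD_1$, where $D_0$ belongs to the PCS without soliton $j$, whose
intensity is $I_0$. The ratio $D_1/D_0$ lies between two positive constants and
has bounded derivatives. It tends to a constant as $t\to+\infty$, and its
derivatives then tend to zero. Hence
\begin{equation}
I-I_0-k_j^2\,\mathrm{sech}^2[k_j(t-t_j)+\mathrm{const}]\to0
\label{sep}
\end{equation}
with all derivatives, uniformly in $t$ and in the remaining $t_i$.

Outside two intervals of fixed length containing the two pulses, $I$ is
strictly convex by eq.~(\ref{convex}). So if $F$ has only simple zeros for
$I_0$, these persist, and exactly two new simple zeros appear far to their
right. For $I'$ they are the new valley and the new hump, and for $I''$ they are
the inflection points of the new pulse. The limit $t_j\to-\infty$ is the mirror
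image, as one sees by replacing $J$ by its complement in eq.~(\ref{tau}).

Starting from one soliton, we obtain separations for which $I'$ has $2N-1$ zeros
and $I''$ has $2N$ zeros. Together with the two preceding subsections, this
proves case (a) and the count in case (b). In case (b) there are $N$ intervals
of strict concavity, and hence at most $N$ humps.

\subsection{Sharpness of the thresholds}
It remains to show that the number of sign changes of $F$ is not constant, for
$F=I'$ when $r>\varphi$ and for $F=I''$ when $r>\sqrt3$. We first keep only the
solitons $1$ and $N$. Define $\theta_j$ by $e^{2\theta_j}=\rho_{1N}E_j$. Up to an
exponential factor, $D$ equals
\[
\tau=k_1\cosh\theta_1\cosh\theta_N-k_N\sinh\theta_1\sinh\theta_N .
\]
With $u=k_N\tanh\theta_N$, so that $u'=a-u^2$, differentiation gives
\begin{align}
W&\equiv\frac{\tau'}{\tau}=\frac{(b-a)\tanh\theta_1}{k_1-u\tanh\theta_1},
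\qquad I=W'=b-a+2uW-W^2,\nonumber\\
I'&=2(a-u^2)W+2(u-W)I .
\label{two}
\end{align}
The values of $\theta_1$ and $\theta_N$ at $t=0$ may be chosen freely. We let
$s=\theta_N(0)$ run over the real line. We shall choose $\theta_1(0)$ as a bounded
continuous function of $s$, in such a way that $F(0)$ stays below a negative
constant.

\noindent 1) \underline{$F=I''$, $r>\sqrt3$}. Take $\theta_1(0)=0$. Then
eq.~(\ref{two}) gives $I''(0)=2(b-a)(3a-b)<0$ for every $s$.

\noindent 2) \underline{$F=I'$, $r>\varphi$}. Fix $\xi\in(k_N,k_1)$ and require
$W=(\xi^2-a)/(\xi-u)$ at $t=0$. This expression increases with $\xi$, so
$0<W<(b-a)/(k_1-u)$ on the closed interval $|u|\le k_N$. It therefore determines
a bounded continuous $\theta_1(0)$. The quantity $\zeta=W-\xi$ satisfies
$|\zeta|\le k_N$ and $uW=a+\xi\zeta$. Substitution in eq.~(\ref{two}) gives
$I=a+b-\xi^2-\zeta^2$ and
\begin{equation}
I'(0)=2\,\frac{Q(\xi)-Q(\zeta)}{\xi^2-\zeta^2},\qquad Q(v)=v(v^2-a)(v^2-b).
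\end{equation}
For $b=\varphi^2a$ the polynomial $Q$ is a rescaled Chebyshev polynomial $T_5$,
because $\cos18^\circ/\cos54^\circ=\varphi$. Then $|Q|$ has the same maximum on
$(0,k_N)$ as on $(k_N,\varphi k_N)$. Take for $\xi$ the point where the latter
maximum is attained, and keep it fixed as $b$ increases. The ratio
$(b-\xi^2)/(b-\zeta^2)$ increases strictly with $b$. Hence $-Q(\xi)>|Q(\zeta)|$
for all $|\zeta|\le k_N$ when $b>\varphi^2a$, as required.

In both cases, let $L$ be large. At $s=-L$ soliton $N$ is far to the right, and
by eq.~(\ref{sep}) $F$ changes sign once in $t<0$. At $s=L$ it is far to the
left, and $F$ changes sign three times in $t<0$. Now insert the other $N-2$
solitons, one after another, far to the right. These two counts are unchanged,
and $F(0)<0$ still holds for all $|s|\le L$.

Let $n_-(s)$ and $n_+(s)$ be the numbers of sign changes of $F$ in $t<0$ and in
$t>0$. They are finite since $F$ is analytic and has no zeros in the tails. They
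are lower semicontinuous since a sign change survives small perturbations. If
their sum were constant, each would be continuous and hence constant,
contradicting $n_-(-L)=1$ and $n_-(L)=3$. This completes the proof of cases (b)
and (c).

\subsection{Effect of the collision induced phase shifts}
Let the PCS collide with a soliton of wave number $k$, $k_I\ne0$, carried by an
additional mode. At fixed $t$, the corresponding exponential in eq.~(\ref{tau})
tends to zero at one end of the $z$ axis and to infinity at the other. The PCS
therefore emerges with the known shifts [3,8]
\begin{equation}
t_j\to t_j-\frac{\mathrm{sgn}\,k_I}{k_j}\,\Phi_j(k),\qquad
\Phi_j(k)=\log\left|\frac{k_j+k^*}{k_j-k}\right| .
\end{equation}
The functions $1,\Phi_1,\dots,\Phi_N$ are linearly independent in the quadrant
$k_R,k_I>0$, because only $\Phi_j$ is unbounded near $k_j$. So the derivatives of
the vector $(\Phi_j)$ at various points span $N$ dimensions. By the inverse
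function theorem, the total shifts of $N$ successive collisions fill an open set.
Replacing $k$ by $k^*$ reverses a shift, so $2N$ collisions reach a neighbourhood
of zero. Finitely many collisions thus produce any prescribed separations.

Consequently, {\it for $N\ge3$ the number of humps of an $N$-PCS survives every
sequence of such collisions if and only if $k_1/k_N\le\varphi$}.

The classification also applies to the KdV equation, whose time evolution only
moves the $t_j$. Any number of KdV solitons keep their separate crests at all
times if the largest amplitude is less than $(3+\sqrt5)/2$ times the smallest.
For every $N$ this constant is the best possible.

\section{Moving Solitons and Shape Changing Collisions}
We return to the solution (\ref{sol}), with complex wave numbers and
nonorthogonal polarizations. {\it Suppose that for some complex $k_0$ with
$k_{0R}>0$}
\begin{equation}
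\|\alpha\Lambda\alpha^{-1}-k_0\|\le k_{0R}/7 .
\label{cond}
\end{equation}
{\it Then at every $z$ the function $I'$ has exactly $2N-1$ zeros, all simple,
and there are exactly $N$ humps.}

The dependence on $z$ can be absorbed by rescaling the $\alpha_j$, which leaves
$M$ unchanged, so we set $z=0$. A common imaginary shift of the $k_j$ then does
not affect $I$, and after a change of scale we may take $k_0=1$. Write
$M=1+R+iS$ with $R$ Hermitian, and put $\epsilon=1/7$. For a unit vector $v$,
\[
|Rv|^2+|Sv|^2=\tfrac12\big(|(M-1)v|^2+|(M^\dagger-1)v|^2\big)\le\epsilon^2 .
\]
With $\beta=v^\dagger Rv$ it follows that $|\beta|+|Sv|\le\sqrt2\,\epsilon$. Also
$1+\beta\le|M^\dagger v|\le1+\beta+\epsilon^2/2$. By eq.~(\ref{ode}) the vector
$(Z^\dagger v,q^\dagger v)$ has length $|M^\dagger v|$, while
$Hv=Z^\dagger v+iSv$. Therefore
\[
1-\sqrt2\,\epsilon\le\big(|Hv|^2+|q^\dagger v|^2\big)^{1/2}
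\le1+\sqrt2\,\epsilon+\epsilon^2/2 .
\]
So sec.~II\,B applies with $a=0.636$ and $b=1.47$, for which $(b-a)^2/ab<3/4$.

Suppose that $I'=I''=0$ at some point, and put $h=\sqrt\ell$. Equations
(\ref{der}) and (\ref{mean}) give $I=2h(h+\vartheta)$ and
$3h^2+2\vartheta h\ge a$, with $|\vartheta|\le1/7$. If $\vartheta\le0$ then
$h>0.46$, and if $\vartheta>0$ then $h+\vartheta>0.46$. In either case
$h+\vartheta>0.31$, and
\[
\Big|1-\frac{2\ell}I\Big|=\frac{|\vartheta|}{h+\vartheta}<\frac12 .
\]
Then $\ell<I$, and the left side of eq.~(\ref{key2}) exceeds $3/4$. This is
impossible, so all zeros of $I'$ are simple. The tails are again convex, since
$I\le0.2$ implies $h>0.66$ and hence $I''>0$. The number of zeros is thus
constant under deformations that respect eq.~(\ref{cond}).

Now move the $k_j$ slightly towards $1$, so that $M$ enters the open ball
$\|M-1\|<1/7$. The matrices with distinct eigenvalues form a connected subset of
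this ball, being the complement of the zero set of a complex polynomial.
Eigenvalues and eigenvectors can be chosen continuously along a path in this
subset. We can therefore deform $M$ into a real diagonal matrix. This gives a PCS
with $r<4/3<\varphi$, which has $N$ humps, and the statement follows.

For real diagonal $M$ and $k_0=(k_1+k_N)/2$ one has
$\|M-k_0\|/k_0=(r-1)/(r+1)$. By sec.~III, the number $1/7$ in eq.~(\ref{cond})
cannot be replaced by any number above $(\varphi-1)/(\varphi+1)=\sqrt5-2$.

As an example take $N=2$, and let
$\cos\gamma=|\alpha_1^\dagger\alpha_2|/(|\alpha_1||\alpha_2|)$. The amplitude
dependent phase shift of ref.~[3] is given by
\[
e^{-2|\Phi|}=\rho_{12}^2\,[1-(1-\rho_{12}^2)\cos^2\gamma].
\]
In a suitable orthonormal basis $M$ is triangular, with an off-diagonal entry of
modulus $|k_1-k_2|\cot\gamma$. For $k_0=(k_1+k_2)/2$, eq.~(\ref{cond}) becomes
\begin{equation}
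7\,|k_1-k_2|\cot(\gamma/2)\le k_{1R}+k_{2R}.
\end{equation}
For any angle $0<\gamma<\pi/2$ this holds once the wave numbers are close enough.
If the velocities differ, the two solitons then exchange intensity between the
modes, although their humps never merge.

\section{Conclusion}
We have determined, for any number of modes, when phase shifts can change the
number of humps and of inflection points of a partially coherent soliton. The
sharp thresholds are $k_1/k_N=(1+\sqrt5)/2$ and $k_1/k_N=\sqrt3$. They do not
depend on $N$ or on the intermediate wave numbers, because the intensity at one
point is constrained by a two-dimensional restriction of a conserved matrix. The
same argument shows that $N$ humps persist in a class of shape changing
collisions of $N$ moving solitons. Two questions are not settled here. For moving
solitons we have only located the optimal constant between $1/7$ and $\sqrt5-2$.
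For stationary solitons with $k_1/k_N>\sqrt3$ we have not decided whether more
than $N$ humps can occur.

\end{document}
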